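\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ut}{\tilde{u}}
\newcommand{\ub}{\bar{u}}

\begin{document}
\baselineskip=16pt

\title[A short proof of slow motion]{A short proof of slow motion for the hyperbolic Cahn--Hilliard equation in one space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Folino, Lattanzio and Mascia that layered solutions of the one-dimensional hyperbolic Cahn--Hilliard equation persist for an exponentially long time, under Dirichlet or Neumann boundary conditions.
The difficult part of that theorem is a lower bound on the energy with an exponentially small error.
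We obtain it by inserting a hyperbolic tangent weight in Young's inequality, with no auxiliary minimization problem, maximum principle or iteration.
The resulting bound is explicit, holds for every value of the layer width, and enlarges the admissible range of exponents by a factor $\sqrt2$.
The method also covers systems.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{The hyperbolic Cahn--Hilliard equation}
This paper concerns the slow evolution, for small $\e>0$, of solutions to
\begin{equation}\label{eq:HCH}
	\tau u_{tt}+u_t=(-\e^2u_{xx}+W'(u))_{xx}, \qquad x\in(a,b),\quad t>0.
\end{equation}
The equation arises from the Cahn--Hilliard model of phase separation when the flux is given a relaxation time $\tau>0$; see \cite{Galenko}.
The potential $W\in C^3(\R)$ satisfies
\begin{equation}\label{eq:W}
	W(\pm1)=W'(\pm1)=0, \qquad \lambda:=\min\{W''(\pm1)\}>0, \qquad W(s)>0 \ \mbox{ for } s\neq\pm1,
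\end{equation}
and nothing is required of it at infinity.
We prescribe $u(\cdot,0)=u_0$ and $u_t(\cdot,0)=u_1$, together with the Dirichlet conditions
\begin{equation}\label{eq:Dir}
	u(a,t)=\pm1, \qquad u(b,t)=\pm1, \qquad u_{xx}(a,t)=u_{xx}(b,t)=0,
\end{equation}
for any fixed choice of the two signs, or the Neumann conditions
\begin{equation}\label{eq:Neu}
	u_x=u_{xxx}=0 \qquad \mbox{ at } x=a,b.
\end{equation}
As in \cite{FLM}, we do not discuss well-posedness, and a \emph{solution} is understood to satisfy
$(u,u_t)\in C([0,T],H^3(a,b)\times H^1(a,b))$ for every $T>0$.

\subsection{Metastability and the energy approach}
There are two classical ways to show that transition layers move slowly.
The dynamical approach constructs an approximately invariant manifold of layered states.
It is due to Carr and Pego \cite{Carr-Pego} and Fusco and Hale \cite{Fusco-Hale} for the Allen--Cahn equation, and was carried over to the Cahn--Hilliard equation in \cite{ABF,Bates-Xun} and to \eqref{eq:HCH} in \cite{FLM2}.
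The energy approach of Bronsard and Kohn \cite{Bron-Kohn}, adapted to the Cahn--Hilliard equation by Bronsard and Hilhorst \cite{Bron-Hilh}, works with
\begin{equation*}
	P_\e[u;J]:=\int_J\left[\frac\e2u_x^2+\frac{W(u)}\e\right]dx, \qquad P_\e[u]:=P_\e[u;(a,b)].
\end{equation*}
Set
\begin{equation*}
	\Phi(s):=\int_{-1}^s\sqrt{2W(\xi)}\,d\xi, \qquad c_0:=\Phi(1).
\end{equation*}
Young's inequality gives the Modica--Mortola estimate (see \cite{Modica})
\begin{equation}\label{eq:MM}
	P_\e[u;J]\geq\int_J\sqrt{2W(u)}\,|u_x|\,dx=\int_J|\Phi(u)_x|\,dx,
\end{equation}
so a complete transition between the wells costs at least $c_0$.
A layer on a bounded interval need not reach the wells, and the main task is to show that it can save very little energy in this way.
A solution starting with $N$ layers and energy close to $Nc_0$ then has almost nothing to dissipate, and so it hardly moves.

Bronsard and Kohn bounded the saving by any power of $\e$, by iteration.
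Grant \cite{Grant} showed that it is exponentially small.
Using his method, Folino, Lattanzio and Mascia \cite{FLM} proved that layered solutions of \eqref{eq:HCH} with well-prepared data persist up to time $\exp(A/\e)$ for every $A<r\sqrt{2\lambda}$, where $r$ is the radius of disjoint intervals centered at the layers.
Their lower bound replaces $u$, on each side of a layer, by a minimizer $z$ with one free endpoint.
It distinguishes cases according to the range of $z$, derives a differential inequality for $(z\mp1)^2$ from the Euler--Lagrange equation, and applies the maximum principle.
Grant's method also underlies \cite{Folino,FLP} and the recent paper \cite{CFL}.
Finer variational estimates, which identify the exponentially small terms, are due to Bellettini, Nayam and Novaga \cite{BNN}.
For parabolic gradient systems there is also the localized energy method of Bethuel, Orlandi and Smets \cite{BOS}.

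Our purpose is to prove the theorem of \cite{FLM} with Grant's argument replaced by a single pointwise inequality:
if $|g'|\leq\sqrt{2W}$ and $\mu g\leq W$ with $\mu>0$, then
\begin{equation}\label{eq:idea}
	\frac\e2u_x^2+\frac{W(u)}\e\geq\Big(\tanh(\mu x/\e)\,g(u)\Big)_x.
\end{equation}
Near a well we take $g(u)$ to be the part of $c_0$ that an incomplete transition has not paid.
Then \eqref{eq:idea} says that an adjacent interval of length $\ell$ pays the fraction $\tanh(\mu\ell/\e)$ of this amount, however $u$ behaves there.

Inequality \eqref{eq:idea} is a calibration.
Its weight solves a Riccati equation, as in Legendre's classical treatment of quadratic functionals \cite[Chapter 5]{GF}.
What we contribute is its use, with a truncated $g$, to prove the exponential lower bound.
The remaining steps (the energy identity for a primitive of $u$, the use of a test function, continuation in time and interpolation) follow \cite{Bron-Hilh,Grant,FLM}, and are proved here in full.
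We obtain every exponent $A<2r\sqrt\lambda$.
This rate is the one expected from \cite{Carr-Pego,BNN}, and we do not claim it as new.

Section \ref{sec:Dir} contains the whole proof of the main result, Theorem \ref{thm:Dir}, and Section \ref{sec:Neu} gives the changes for Neumann conditions.
Together they cover Theorems 2.5 and 2.8 of \cite{FLM}, in the numbering of the arXiv version.
The rest of the paper consists of complements.
Section \ref{sec:layer} locates the layers and removes a factor $\e^\eta$ from the time scale, Section \ref{sec:example} gives examples, and Section \ref{sec:sys} treats systems.

\section{Slow motion}\label{sec:slow}
Throughout this section $W$ satisfies \eqref{eq:W}.
We fix a step function $v:[a,b]\to\{-1,+1\}$ with $N\geq1$ jumps $h_1<\dots<h_N$, and numbers $r,A$ such that
\begin{equation}\label{eq:v}
	\mbox{the intervals $(h_i-r,h_i+r)$ are disjoint subsets of $(a,b)$}, \qquad 0<A<2r\sqrt\lambda.
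\end{equation}
We also fix a positive function $f$ with $f(\e)\to+\infty$ as $\e\to0$, and write
\begin{equation*}
	E_\e[u,w]:=\frac\tau{2\e}\|w\|_{L^2}^2+P_\e[u], \qquad T_\e:=\min\{f(\e),\exp(A/\e)\}.
\end{equation*}

\subsection{Dirichlet boundary conditions}\label{sec:Dir}
Let $\bar w$ denote the primitive in $x$ of $w$ with zero mean on $(a,b)$.
Note that $\|\bar w\|_{L^\infty}\leq\|w\|_{L^1}$.
We begin with the dissipation of energy.

\begin{lem}\label{lem:energy}
Every solution of \eqref{eq:HCH}, \eqref{eq:Dir} satisfies
\begin{equation}\label{eq:energy}
	\e\frac d{dt}E_\e[u,\ub_t]=-\|\ub_t\|_{L^2}^2.
\end{equation}
\end{lem}
\begin{proof}
Let $\psi:=-\e^2u_{xx}+W'(u)$.
Both $\psi$ and $u_t$ vanish at $a$ and $b$.
The two sides of $\tau\ub_{tt}+\ub_t=\psi_x$ have zero mean and, by \eqref{eq:HCH}, the same $x$-derivative, so this identity holds.
In particular $\ub_t\in C^1([0,T],L^2)$.
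Two integrations by parts give
\begin{equation}\label{eq:parts}
	\e\frac d{dt}P_\e[u]=\int_a^b\psi u_t\,dx=-\int_a^b\psi_x\ub_t\,dx=-\frac\tau2\frac d{dt}\|\ub_t\|_{L^2}^2-\|\ub_t\|_{L^2}^2,
\end{equation}
which is \eqref{eq:energy}.
\end{proof}

We turn to the lower bound.
Write $A=2\mu\ell$ with $0<\mu<\sqrt\lambda$ and $0<\ell<r$, and define
\begin{equation*}
	g:=\min\{\Phi,\ c_0-\Phi,\ \rho\},
\end{equation*}
where $\rho\in(0,c_0/2]$ is so small that
\begin{equation}\label{eq:g}
	\mu g\leq W \qquad \mbox{ on } \R.
\end{equation}
To see that this is possible, note first that $g\leq0$ outside $(-1,1)$.
By l'H\^opital's rule, the quotient $W/\min\{\Phi,c_0-\Phi\}$ tends to $\sqrt{W''(\pm1)}>\mu$ at the endpoints of $(-1,1)$.
Hence \eqref{eq:g} holds outside a compact subset of $(-1,1)$ that does not depend on $\rho$, and on that subset $W\geq\mu\rho$ if $\rho$ is small.

\begin{lem}\label{lem:tail}
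If $J$ is an interval of length $\ell$, $y$ is either endpoint of $J$, and $u\in H^1(J)$, then
\begin{equation*}
	P_\e[u;J]\geq\tanh(\mu\ell/\e)\,g(u(y)).
\end{equation*}
\end{lem}
\begin{proof}
By translation and reflection we may take $J=(0,\ell)$ and $y=\ell$.
The weight $\theta(x):=\tanh(\mu x/\e)$ satisfies $\theta(0)=0$ and $\e\theta'=\mu(1-\theta^2)>0$.
Since $g$ is a $1$-Lipschitz function of $\Phi$, the function $g(u)$ is absolutely continuous and $|g(u)_x|\leq\sqrt{2W(u)}\,|u_x|$ almost everywhere.
By \eqref{eq:g} and Young's inequality,
\begin{equation*}
	\big(\theta g(u)\big)_x\leq(1-\theta^2)\frac{W(u)}\e+\theta\sqrt{2W(u)}\,|u_x|\leq\frac{W(u)}\e+\frac\e2u_x^2.
\end{equation*}
Integrate over $J$.
\end{proof}

\begin{prop}\label{prop:lower}
There is $\delta>0$, depending only on $W,v,r,A$, with the following property.
If $u\in H^1(a,b)$ and $\|U-V\|_{L^1}\leq\delta$ for some primitives $U$ of $u$ and $V$ of $v$, then for every $\e>0$
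\begin{equation}\label{eq:lower}
	P_\e[u]\geq Nc_0\tanh\Big(\frac A{2\e}\Big)\geq Nc_0-2Nc_0\exp(-A/\e).
\end{equation}
\end{prop}
\begin{proof}
Given an open interval $J$ on which $v$ is constant, fix $\zeta\in C^1_c(J)$ with $\zeta\geq0$ and $\int\zeta=1$.
The mean value theorem for integrals gives $y\in J$ such that
\begin{equation}\label{eq:point}
	|u(y)-v(y)|=\left|\int_J(u-v)\zeta\,dx\right|=\left|\int_J(U-V)\zeta'\,dx\right|\leq\|\zeta'\|_{L^\infty}\|U-V\|_{L^1}.
\end{equation}
Suppose that $v$ jumps from $-1$ to $+1$ at $h_i$; for the opposite jump, reflect $x$.
We have $g=\Phi$ near $-1$ and $g=c_0-\Phi$ near $+1$.
So, if $\delta$ is small, \eqref{eq:point} provides $p\in(h_i-r+\ell,h_i)$ and $q\in(h_i,h_i+r-\ell)$ with $g(u(p))=\Phi(u(p))$ and $g(u(q))=c_0-\Phi(u(q))$.
Put $G:=g(u(p))+g(u(q))\leq2\rho\leq c_0$.

By \eqref{eq:MM}, the interval $(p,q)$ carries energy at least $\Phi(u(q))-\Phi(u(p))=c_0-G$.
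By Lemma \ref{lem:tail}, the intervals $(p-\ell,p)$ and $(q,q+\ell)$ together carry at least $G\tanh(\mu\ell/\e)$.
Therefore
\begin{equation}\label{eq:onelayer}
	P_\e[u;(h_i-r,h_i+r)]\geq c_0-G\big(1-\tanh(\mu\ell/\e)\big)\geq c_0\tanh(\mu\ell/\e).
\end{equation}
Sum over $i$, and use $2\mu\ell=A$ and $\tanh s\geq1-2e^{-2s}$.
\end{proof}

The main result follows directly.
Its range of exponents \eqref{eq:v} contains the range $0<A<r\sqrt{2\lambda}$ of \cite{FLM}.

\begin{thm}\label{thm:Dir}
Assume \eqref{eq:W} and \eqref{eq:v}.
Let $u^\e$ solve \eqref{eq:HCH}, \eqref{eq:Dir} with initial data such that
\begin{equation}\label{eq:data}
	\lim_{\e\to0}\|u_0^\e-v\|_{L^1}=0, \qquad E_\e[u_0^\e,\ub_1^\e]\leq Nc_0+\frac1{f(\e)} \quad\mbox{ for small }\e.
\end{equation}
Then
\begin{equation}\label{eq:limit}
	\lim_{\e\to0}\ \sup_{0\leq t\leq T_\e}\|\ub^\e(\cdot,t)-\bar v\|_{L^1}=0
\end{equation}
and, for every $\eta\in(0,1)$,
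\begin{equation}\label{eq:limit-eta}
	\lim_{\e\to0}\ \sup_{0\leq t\leq\e^\eta T_\e}\|u^\e(\cdot,t)-v\|_{L^1}=0.
\end{equation}
\end{thm}
\begin{proof}
Set $w:=u^\e(\cdot,t)-u_0^\e$, $D(t):=\|\ub^\e(\cdot,t)-\bar v\|_{L^1}$ and $M:=1+2Nc_0$.
At any time $t$ with $D(t)\leq\delta$, inequalities \eqref{eq:lower} and \eqref{eq:data} show that $E_\e$ has dropped by at most $M/T_\e$ from its initial value.
At such a time, the Cauchy--Schwarz inequality and \eqref{eq:energy} give
\begin{equation}\label{eq:drift}
	\|\bar w\|_{L^2}^2\leq t\int_0^t\|\ub^\e_t(\cdot,s)\|_{L^2}^2\,ds\leq M\e\,\frac t{T_\e}.
\end{equation}
Thus, for $t\leq T_\e$,
\begin{equation*}
	D(t)\leq\delta \qquad\Longrightarrow\qquad D(t)\leq D(0)+\sqrt{(b-a)M\e}.
\end{equation*}
The last expression tends to $0$ with $\e$.
Once it is less than $\delta$, the continuous function $D$ starts below $\delta$ and cannot take the value $\delta$ in $[0,T_\e]$.
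Both estimates then hold on all of $[0,T_\e]$, and \eqref{eq:limit} follows.

Next, $P_\e[u^\e(\cdot,t)]\leq E_\e[u_0^\e,\ub_1^\e]$ gives $\|w_x\|_{L^2}^2\leq C/\e$, with $C$ independent of $t$ and of small $\e$.
Since $w\bar w$ vanishes at $a$ and $b$, we deduce from \eqref{eq:drift} that
\begin{equation}\label{eq:interp}
	\|w\|_{L^2}^2=-\int_a^b\bar w\,w_x\,dx\leq\|\bar w\|_{L^2}\|w_x\|_{L^2}\leq\sqrt{CM\,t/T_\e}.
\end{equation}
For $t\leq\e^\eta T_\e$ this is $O(\e^{\eta/2})$.
As $u_0^\e\to v$ in $L^1$, we obtain \eqref{eq:limit-eta}.
\end{proof}

\subsection{Neumann boundary conditions}\label{sec:Neu}
Here the appropriate primitive is $\tilde w(x):=\int_a^xw\,dy$, which also satisfies $\|\tilde w\|_{L^\infty}\leq\|w\|_{L^1}$.
With $\psi$ as above, \eqref{eq:Neu} says that $u_x=\psi_x=0$ at $a$ and $b$.
For $H^3$ solutions the condition on $\psi_x$ has its usual weak meaning:
\begin{equation}\label{eq:weak}
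	\Big(\tau\frac{d^2}{dt^2}+\frac d{dt}\Big)\int_a^bu\zeta\,dx=-\int_a^b\psi_x\zeta'\,dx \qquad\mbox{ for all }\zeta\in H^1(a,b).
\end{equation}

\begin{thm}\label{thm:Neu}
Theorem \ref{thm:Dir} holds for solutions of \eqref{eq:HCH}, \eqref{eq:Neu} with $\int_a^bu_1^\e\,dx=0$, when every bar is replaced by a tilde.
\end{thm}
\begin{proof}
The choice $\zeta=1$ in \eqref{eq:weak} shows that the mass $m(t):=\ut(b,t)$ solves $\tau m''+m'=0$.
Since $m'(0)=0$, it is constant, and so $\ut_t$ and $\tilde w=\ut-\ut_0$ vanish at both endpoints.
The choice $\zeta(x)=\int_x^b\chi\,dy$, with $\chi\in L^2$ arbitrary, gives $\tau\ut_{tt}+\ut_t=\psi_x$.
The boundary terms in \eqref{eq:parts} and \eqref{eq:interp} are now $\e^2u_xu_t$, $\psi\ut_t$ and $w\tilde w$, and all three vanish.
Proposition \ref{prop:lower} allows any primitives, so the proof of Theorem \ref{thm:Dir} applies unchanged.
\end{proof}

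\subsection{Layer dynamics}\label{sec:layer}
The next result recovers the estimate on the motion of the interfaces in \cite[Theorem 2.10]{FLM}.
It also shows that \eqref{eq:limit-eta} holds with $\eta=0$.
We write $d_H$ for the Hausdorff distance.

\begin{thm}\label{thm:layer}
Let $u^\e$ be as in Theorem \ref{thm:Dir} or Theorem \ref{thm:Neu}, and let $K\subset\R\setminus\{\pm1\}$ be a closed subset of $\R$ that meets $(-1,1)$.
Then, as $\e\to0$, uniformly for $0\leq t\leq T_\e$,
\begin{equation*}
	\|u^\e(\cdot,t)-v\|_{L^1}\to0, \qquad d_H\big(\{x: u^\e(x,t)\in K\},\{h_1,\dots,h_N\}\big)\to0.
\end{equation*}
\end{thm}
\begin{proof}
Fix $\sigma\in(0,r)$ and write $u=u^\e(\cdot,t)$.
All terms $o(1)$ below are uniform in $t\leq T_\e$.
By \eqref{eq:point} and \eqref{eq:limit}, there are points $p_i\in(h_i-\sigma,h_i)$ and $q_i\in(h_i,h_i+\sigma)$ at which $u-v=o(1)$.
The variation of $\Phi(u)$ on each $[p_i,q_i]$ is thus at least $c_0-o(1)$, while its total variation is at most $Nc_0+o(1)$ by \eqref{eq:MM}.
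Hence the variation is $c_0+o(1)$ on each $[p_i,q_i]$ and $o(1)$ on the rest of $[a,b]$.

Since $\Phi$ is continuous and strictly increasing, it follows that $|u|\leq1+o(1)$ on these intervals and that $u-v=o(1)$ uniformly outside them.
In particular $\|u-v\|_{L^1}\leq4N\sigma+o(1)$.
For small $\e$ the set $u^{-1}(K)$ lies in $\bigcup_i[p_i,q_i]$, and it meets each $[p_i,q_i]$ by the intermediate value theorem.
The Hausdorff distance is then at most $\sigma$, and $\sigma$ was arbitrary.
\end{proof}

\subsection{Construction of layered functions}\label{sec:example}
We check that the larger range of exponents is not vacuous, using the standard profile $\omega'=\sqrt{2W(\omega)}$, $\omega(0)=0$, as in \cite{Grant,FLM}.
Near $\pm1$ we have $\sqrt{2W(s)}=\sqrt{W''(\pm1)}\,|s\mp1|+O(|s\mp1|^2)$.
So $|\omega\mp1|$ and $\omega'$ are comparable to $\exp(-\sqrt{W''(\pm1)}\,|x|)$ as $x\to\pm\infty$.

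Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.
For $2\e<r$ set
\begin{equation*}
	u_0^\e(x):=v(x)+\chi\Big(\frac{r-|x-h_i|}\e\Big)\Big[\omega\Big(\pm\frac{x-h_i}\e\Big)-v(x)\Big] \qquad\mbox{ for } |x-h_i|<r,
\end{equation*}
where $\pm$ is the sign of the jump, and $u_0^\e:=v$ elsewhere.
This function is smooth, equals $v$ near $a$ and $b$, and tends to $v$ in $L^1$.
On $|x-h_i|\leq r-2\e$ equality holds in \eqref{eq:MM}, so the energy there is at most $c_0$.
The cut-off regions contribute $O(\exp(-2r\sqrt\lambda/\e))$.
Thus \eqref{eq:data} holds with $u_1^\e=0$ and $f(\e)=\exp(A/\e)$.

The threshold $2r\sqrt\lambda$ in Proposition \ref{prop:lower} cannot be raised in general.
Indeed, for $(a,b)=(-r,r)$ and $u(x)=\omega(x/\e)$, there is $c>0$ such that for small $\e$
\begin{equation*}
	P_\e[u]=\Phi(\omega(r/\e))-\Phi(\omega(-r/\e))\leq c_0-c\exp(-2r\sqrt\lambda/\e).
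\end{equation*}

\section{The case of systems}\label{sec:sys}
Let now $u$ take values in $\R^m$ and solve
\begin{equation}\label{eq:sys}
	\tau u_{tt}+u_t=(-\e^2u_{xx}+\nabla W(u))_{xx}.
\end{equation}
We assume that $W\in C^3(\R^m)$ is nonnegative and has finitely many zeros $z_j$, and that the Hessians $H_j:=\nabla^2W(z_j)$ are positive definite.
Let $\lambda$ be the least of their eigenvalues.
Again there is no hypothesis at infinity.
Let $v$ be a step function with values in $\{z_j\}$ and jumps $h_1,\dots,h_N$, and let $r,A$ satisfy \eqref{eq:v}.
As in \cite{Baldo,Grant}, the cost of a transition is measured by
\begin{equation*}
	\phi(\xi,\xi'):=\inf_\gamma\int_0^1\sqrt{2W(\gamma)}\,|\gamma'|\,ds, \qquad P_0[v]:=\sum_{i=1}^N\phi\big(v(h_i^-),v(h_i^+)\big),
\end{equation*}
where $\gamma$ runs over the absolutely continuous curves from $\xi$ to $\xi'$.
The function $\phi$ satisfies the triangle inequality.

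The mean value argument \eqref{eq:point} is not available for vectors.
We therefore prove the lower bound for $u$ itself close to $v$, and add a compactness step in the proof of the theorem.

\begin{prop}\label{prop:sys}
There is $\delta>0$ such that, for all $\e>0$ and all $u\in H^1$ with $\|u-v\|_{L^1}\leq\delta$,
\begin{equation*}
	P_\e[u]\geq P_0[v]\tanh\Big(\frac A{2\e}\Big).
\end{equation*}
\end{prop}
\begin{proof}
Write $A=2\mu\ell$ as before.
Taking $\gamma$ to be a segment, we find that as $\xi\to0$
\begin{equation*}
	\phi(z_j+\xi,z_j)\leq\frac{1+o(1)}2\,|\xi|\sqrt{H_j\xi\cdot\xi}\leq\frac{1+o(1)}{\sqrt\lambda}\,W(z_j+\xi).
\end{equation*}
Hence $\mu\,\phi(\cdot,z_j)\leq W$ on a closed ball $B_j$ centered at $z_j$, and we may take these balls disjoint.
A curve from $z_j$ that leaves $B_j$ crosses an annulus on which $W$ has a positive minimum.
So there is $\rho>0$ with $\phi(\cdot,z_j)\geq2\rho$ outside $B_j$, for every $j$.
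Put
\begin{equation*}
	d:=\min_j\phi(\cdot,z_j), \qquad g:=\min\{d,\ 2\rho-d\}.
\end{equation*}
Then $g\leq\rho$, and $g=\phi(\cdot,z_j)$ near $z_j$.
Since $g\leq0$ outside the balls, $\mu g\leq W$ everywhere.
Moreover $|g(\xi)-g(\xi')|\leq\phi(\xi,\xi')$, which gives $|g(u)_x|\leq\sqrt{2W(u)}\,|u_x|$.
Lemma \ref{lem:tail} therefore holds for this $g$, with the same proof.

There are $p\in(h_i-r+\ell,h_i)$ and $q\in(h_i,h_i+r-\ell)$ at which $|u-v|\leq\delta/(r-\ell)$.
For small $\delta$ we have $g(u)=\phi(u,v)$ at both points.
Let $c_i:=\phi(v(p),v(q))$ and $G:=g(u(p))+g(u(q))$, so that $G\leq2\rho\leq c_i$.
Young's inequality and the triangle inequality give
$P_\e[u;(p,q)]\geq\phi(u(p),u(q))\geq c_i-G$.
Adding the two tails, we obtain \eqref{eq:onelayer} with $c_i$ in place of $c_0$, and it remains to sum over $i$.
\end{proof}

The following statement implies both conclusions of \cite[Theorem 3.2]{FLM}.

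\begin{thm}\label{thm:sys}
Let $u^\e$ solve \eqref{eq:sys}, \eqref{eq:Neu}.
Assume that $u_0^\e\to v$ in $L^1$ and that, for small $\e$, $\int_a^bu_1^\e\,dx=0$ and $E_\e[u_0^\e,\ut_1^\e]\leq P_0[v]+1/f(\e)$.
Then
\begin{equation*}
	\lim_{\e\to0}\ \sup_{0\leq t\leq T_\e}\|u^\e(\cdot,t)-v\|_{L^1}=0.
\end{equation*}
\end{thm}
\begin{proof}
Suppose not.
By continuity in time, there are $\delta'\in(0,\delta]$, $\e_n\to0$ and $t_n\leq T_{\e_n}$ such that $y_n:=u^{\e_n}(\cdot,t_n)$ satisfies $\|y_n-v\|_{L^1}=\delta'$.
The energy identity holds as in Section \ref{sec:Neu}, with scalar products in place of products.
By Proposition \ref{prop:sys}, estimates \eqref{eq:drift} and \eqref{eq:interp} hold at time $t_n$, with tildes and with $M=1+2P_0[v]$.
Thus $w_n:=y_n-u_0^{\e_n}$ is bounded in $L^2$, and $\tilde w_n\to0$ in $L^2$.
Consequently the sequence $y_n$ is uniformly integrable and tends to $v$ in distributions.

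We show that it is precompact in $L^1$, by the usual argument for such energies (compare \cite{Modica,FT}).
Choose $\Pi\in C^1_c(\R^m,\R^m)$ equal to $z_j$ near each $z_j$.
Then $|D\Pi|\leq C\sqrt{2W}$, so $\int_a^b|\Pi(y_n)_x|\,dx\leq CP_{\e_n}[y_n]$.
The sequence $\Pi(y_n)$ is therefore bounded in $W^{1,1}$, and hence precompact in $L^1$.
Let $R$ be so large that $\Pi(\xi)=0$ for $|\xi|>R$.
The wells being nondegenerate, $|\xi-\Pi(\xi)|\leq C_R\sqrt{W(\xi)}$ for $|\xi|\leq R$.
Since $\int_a^bW(y_n)\,dx=O(\e_n)$, we get
\begin{equation*}
	\|y_n-\Pi(y_n)\|_{L^1}\leq C_R'\sqrt{\e_n}+\int_{\{|y_n|>R\}}|y_n|\,dx.
\end{equation*}
Letting $n\to\infty$ and then $R\to\infty$ shows that $y_n-\Pi(y_n)\to0$ in $L^1$.
So $y_n$ is precompact in $L^1$ and converges there to $v$, which contradicts $\delta'>0$.
\end{proof}

\end{document}
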